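\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{hyp}[equation]{Hypothesis}

\newcommand\Q{{\mathcal Q}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\title{An elementary proof that a group primitive on the points and lines of a generalised quadrangle is almost simple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bamberg, Giudici, Morris, Royle and Spiga proved that an automorphism group of a finite thick generalised quadrangle must be almost simple if it is both point-primitive and line-primitive. We give a short proof of this theorem. It uses neither the O'Nan--Scott Theorem, nor the Feit--Thompson Theorem, nor the Classification of Finite Simple Groups.
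\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{generalised quadrangle} is a geometry of points and lines whose incidence graph has girth $8$ and diameter $4$. It is \emph{thick} if all vertices of that graph have valency at least $3$. Like the other generalised polygons, these geometries go back to Tits \cite{Tits}, and the classical finite examples come from the groups $\mathsf{PSp}(4,q)$, $\mathsf{PSU}(4,q)$ and $\mathsf{PSU}(5,q)$. A long-standing problem is to recognise the classical examples from their symmetry. Buekenhout and Van Maldeghem \cite{BVM} determined the distance-transitive generalised polygons, and Schneider and Van Maldeghem \cite{SVM} reduced the study of primitive flag-transitive hexagons and octagons to groups of Lie type. For quadrangles, the basic reduction is the main result of Bamberg, Giudici, Morris, Royle and Spiga.

\begin{theorem}[{\cite[Theorem 1.1]{BGMRS}}]\label{main}
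Let $\Q$ be a finite thick generalised quadrangle and let $G\le\Aut(\Q)$. If $G$ is primitive on the points of $\Q$ and primitive on the lines of $\Q$, then $G$ is almost simple.
\end{theorem}

A separate result \cite[Theorem 1.2]{BGMRS}, which we do not revisit, goes on to treat sporadic and alternating socles. Starting from these two theorems, Burness, Feng and Lu \cite{BFL} have recently shown that $\Q$ is classical if $G$ is also flag-transitive. Several types of primitive group have been analysed under weaker assumptions on the lines \cite{BGPP,BPP1,BPP2,DF}, but the only complete proof of Theorem~\ref{main} that we know of is the original one.

That proof runs through the pairs of O'Nan--Scott types for the two actions. It calls on the Feit--Thompson Theorem, a bound for twisted wreath products that depends on the Classification of Finite Simple Groups, the Diophantine results of Nagell and Ljunggren, the list of primitive groups of degree $20$, Higman's inequality, and the theory of fixed substructures and subquadrangles. Our proof needs none of these. The deepest result that it quotes is Frobenius' theorem on normal complements.

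The argument is organised around one fact (Lemma~\ref{benson}): if the number of points divides the number of lines, or conversely, then every automorphism sends some point to an equal or collinear point. In \cite{BGMRS} this principle is applied to involutions. We apply it mainly to elements of two other kinds. Elements with a transitive centraliser dispose of the affine and holomorph cases, and of part of the diagonal case. Fixed-point-free elements of a single simple factor of the socle replace the analysis of subquadrangles. What then remains has equally many points and lines, and is excluded by an elementary inequality and the absence of triangles.

Several ingredients come from earlier work. Lemma~\ref{benson}(i) combines Benson's trace argument \cite{Benson} with the arithmetic of \cite[Lemma 3.2]{BGMRS}; see also \cite{TTV}. Lemma~\ref{dichotomy} is a standard first step towards the O'Nan--Scott Theorem (see \cite[Chapter 4]{DM}). The use of an involution, the use of Frobenius groups, and the comparison of point and line stabilisers in a simple factor are adapted from \cite[Lemmas 3.4, 4.3, 4.7 and 4.8]{BGMRS}. Our closing argument with two commuting automorphisms is close to one in \cite[Lemma 2.1]{BPP1}. We prove each of these steps in the form that we need.

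Section~\ref{sec:background} contains the two preliminary lemmas. In Section~\ref{sec:first} we show that $G$ has a nonabelian minimal normal subgroup with trivial centraliser, in which all stabilisers are direct products. In Section~\ref{sec:product} we show that this subgroup is simple.

\section{Background and notation}\label{sec:background}

\subsection{Generalised quadrangles}

Throughout, $\Q$ is a finite thick generalised quadrangle; see \cite[Chapter 1]{PT} for the basic theory. There are integers $s,t\ge2$ such that each line has $s+1$ points and each point is on $t+1$ lines. The numbers of points and lines are, respectively,
\[
v=(s+1)(st+1)\qquad\text{and}\qquad b=(t+1)(st+1).
\]
We regard every point as collinear with itself. Two distinct points are on at most one line, and a point not on a line $\ell$ is collinear with exactly one point of $\ell$. Consequently, \emph{a point collinear with two distinct points of $\ell$ is on $\ell$}. Exchanging points and lines gives the \emph{dual} quadrangle, with $s$ and $t$ exchanged. The group $\Aut(\Q)$ is faithful on points and faithful on lines.

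\begin{lemma}\label{benson}
Suppose that one of $v$ and $b$ divides the other.
\begin{enumerate}
\item[(i)] For every $\theta\in\Aut(\Q)$, some point $\alpha$ is collinear with $\alpha^\theta$.
\item[(ii)] If $H\le\Aut(\Q)$ is centralised by a point-transitive group of automorphisms, then $H$ fixes a line. Dually, if $H$ is centralised by a line-transitive group of automorphisms, then $H$ fixes a point.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $M$ be the point-line incidence matrix and put $A=MM^{\top}$, so that $A_{\alpha,\beta}$ is the number of lines containing both $\alpha$ and $\beta$. Writing $J$ for an all-ones matrix of the appropriate size, the axioms give $AM=(s+t)M+J$, and hence $A^2=(s+t)A+(t+1)J$. So the symmetric matrix $A$ has eigenvalue $(s+1)(t+1)$ on the all-ones vector, and only the eigenvalues $0$ and $s+t$ on its orthogonal complement.

The permutation matrix $P$ of $\theta$ commutes with $A$. If no point is collinear with its image, then
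\[
0=\tr(PA)=(s+1)(t+1)+(s+t)z,
\]
where $z$ is the trace of $P$ on the $(s+t)$-eigenspace of $A$. Now $z$ is rational and is a sum of roots of unity, so it is an integer. Thus $s+t$ divides $(s+1)(t+1)$.

This condition is symmetric in $s$ and $t$, so by our hypothesis we may suppose that $s+1$ divides $t+1$. Then $s+t\equiv-2\pmod{s+1}$, so $\gcd(s+t,s+1)$ divides $2$, and therefore $s+t$ divides $2(t+1)$. This is impossible, because $2\le s\le t$ gives $t+1<s+t<2(t+1)$.

(ii) Let $h\in H$. The set of points $\alpha$ collinear with $\alpha^h$ is nonempty by (i), and is invariant under the centraliser of $H$. It therefore contains every point. So each $H$-orbit consists of pairwise collinear points. We may assume that $H\ne1$. Then some orbit has at least two points, and so lies on a unique line, which $H$ fixes. The second assertion follows by duality.
\end{proof}

\subsection{Group actions}

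We use the following two classical facts. The first follows by counting, and the second is \cite[Theorem 7.2]{Isaacs}.

\begin{theorem}\label{classical}
Let $R$ be a proper subgroup of a finite group $T$.
\begin{enumerate}
\item[(i)] (Jordan) Some element of $T$ lies in no conjugate of $R$.
\item[(ii)] (Frobenius) If $R\cap R^g=1$ for all $g\in T\setminus R$, then $T$ has a normal subgroup of index $|R|$.
\end{enumerate}
\end{theorem}

Let $G$ be a primitive permutation group on a finite set $\Omega$. Recall that each stabiliser $G_\alpha$ is maximal in $G$, that every nontrivial normal subgroup of $G$ is transitive, and that a subgroup with a transitive centraliser is semiregular.

A nonabelian minimal normal subgroup $N$ of $G$ is a direct product of nonabelian simple groups which $G$ permutes transitively by conjugation. We always write
\begin{equation}\label{notation}
N=T_1\times\cdots\times T_k,\qquad T=T_1,\qquad B=T_2\times\cdots\times T_k.
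\end{equation}
For any $\alpha\in\Omega$ we have the following.
\begin{enumerate}
\item[(F1)] Since $G=NG_\alpha$, the group $G_\alpha$ permutes the $T_i$ transitively. Hence the subgroups $(T_i)_\alpha$ are conjugate under $G_\alpha$. In particular $T_\alpha\ne T$, as $N$ does not fix $\alpha$.
\item[(F2)] Since $N=TB$ is transitive and $B$ centralises $T$, the stabiliser in $T$ of any element of $\Omega$ is equal to $T_\beta$ for some $\beta\in\alpha^T$.
\end{enumerate}

\begin{lemma}\label{dichotomy}
With this notation, one of the following holds:
\begin{enumerate}
\item[(i)] $N_\alpha=(T_1)_\alpha\times\cdots\times(T_k)_\alpha$ for all $\alpha\in\Omega$; or
\item[(ii)] $B$ is transitive on $\Omega$, and $|\Omega|$ is a power of $|T|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\alpha$, let $R_i$ be the projection of $N_\alpha$ to $T_i$, and put $R=R_1\times\cdots\times R_k$. Then $R$ contains $N_\alpha$ and is normalised by $G_\alpha$. By maximality, $G_\alpha R$ is $G_\alpha$ or $G$. Since $G_\alpha R\cap N=N_\alpha R=R$, either $R=N_\alpha$ or $R=N$. In the first case (i) holds for $\alpha$, and hence for all elements of $\Omega$ by conjugation.

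Suppose that $R=N$. Then $N=N_\alpha B$, so $B$ is transitive. Put $K_i=N_\alpha\cap(T_i\times\cdots\times T_k)$ and $K_{k+1}=1$. As $K_i$ is normal in $N_\alpha$, its projection to $T_i$ is normal in $R_i=T_i$, and so has order $1$ or $|T|$. This projection is isomorphic to $K_i/K_{i+1}$. Hence $|N_\alpha|$ and $|\Omega|=|N:N_\alpha|$ are powers of $|T|$.
\end{proof}

In case (i) we say that $N$ has \emph{product stabilisers} on $\Omega$. This includes the possibility that $N$ is regular.

\section{First consequences of primitivity on points and lines}\label{sec:first}

The rest of the paper takes place in the following setting.

\begin{hyp}\label{hyp1}
The group $G\le\Aut(\Q)$ is primitive on points and primitive on lines, and $N$ is a minimal normal subgroup of $G$.
\end{hyp}

\begin{lemma}\label{centraliser}
Under Hypothesis~\ref{hyp1}, $C_G(N)=1$.
\end{lemma}

\begin{proof}
Otherwise the normal subgroup $C_G(N)$ is transitive on points and on lines. Then $N$ is regular on both, so $v=b$. By Lemma~\ref{benson}(ii), $N$ fixes a line, a contradiction.
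\end{proof}

In particular $N$ is nonabelian, and from now on we use the notation \eqref{notation}.

\begin{lemma}\label{product}
Under Hypothesis~\ref{hyp1}, $N$ has product stabilisers on points and on lines.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{dichotomy} and duality, we may assume that $B$ is transitive on lines and that $b$ is a power of $|T|$. If $v$ were also a power of $|T|$, then $T$ would fix a point by Lemma~\ref{benson}(ii), contrary to (F1). So $v$ is not a power of $|T|$. By Lemma~\ref{dichotomy}, $N$ has product stabilisers on points, and these are nontrivial. Thus $1<T_\alpha<T$ for any point $\alpha$.

Let $g\in T\setminus T_\alpha$. The product form of $N_\alpha$ shows that $g\notin N_\alpha B$, so $\alpha$ and $\alpha^g$ lie in different $B$-orbits. The group $T_\alpha\cap(T_\alpha)^g$ fixes $\alpha$ and $\alpha^g$ and centralises $B$, so it fixes both of these orbits pointwise. Since $B$ is transitive on lines, every line meets every $B$-orbit on points. Hence $T_\alpha\cap(T_\alpha)^g$ fixes two points of every line. It therefore fixes every line, and so is trivial. Now Theorem~\ref{classical}(ii) contradicts the simplicity of $T$.
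\end{proof}

\section{Product stabilisers}\label{sec:product}

It remains to show that $k=1$. By duality, it is enough to rule out the following situation.

\begin{hyp}\label{hyp2}
Hypothesis~\ref{hyp1} holds, $k\ge2$ and $s\le t$.
\end{hyp}

For a point $\alpha$ and a line $\ell$, Lemma~\ref{product} and (F1) give $|(T_i)_\alpha|^k=|N|/v$ and $|(T_i)_\ell|^k=|N|/b$. Since $v\le b$, we have
\begin{equation}\label{orders}
|(T_i)_\alpha|\ge|(T_i)_\ell|\qquad\text{for all } i.
\end{equation}

\begin{lemma}\label{collinear}
Under Hypothesis~\ref{hyp2}, some $T$-orbit contains two distinct collinear points.
\end{lemma}

\begin{proof}
Suppose not. Then no $T_i$-orbit contains such a pair, because the $T_i$ are conjugate in $G$. Take a point $\alpha$ on a line $\ell$. An element of $(T_i)_\ell$ sends $\alpha$ to a point of $\ell$ in the same $T_i$-orbit, and so must fix $\alpha$. By Lemma~\ref{product}, $N_\ell\le N_\alpha$. Hence $v$ divides $b$.

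By (F1) and (F2), the point stabilisers in $T$ are the $T$-conjugates of the proper subgroup $T_\alpha$. So by Theorem~\ref{classical}(i), some $\theta\in T$ fixes no point. By our supposition, no point is collinear with its image under $\theta$. This contradicts Lemma~\ref{benson}(i).
\end{proof}

\begin{lemma}\label{equal}
Under Hypothesis~\ref{hyp2}, there are a point $\beta$ and a line $\ell$ such that $N_\beta=N_\ell$ and $\ell$ contains at least two points of $\beta^T$.
\end{lemma}

\begin{proof}
By Lemma~\ref{collinear}, some line $\ell$ contains two points of an orbit $\alpha^T$. For $i\ge2$, the group $(T_i)_\alpha$ centralises $T$, so it fixes $\alpha^T$ pointwise and therefore fixes $\ell$. By \eqref{orders}, $(T_i)_\ell=(T_i)_\alpha$ for all $i\ge2$.

By (F1), an element $x\in G_\ell$ conjugates $T_2$ to $T$. It conjugates $(T_2)_\ell=(T_2)_\alpha$ to $T_\ell=T_{\alpha^x}$. So by (F2), $T_\ell=T_\beta$ for some $\beta\in\alpha^T$. For $i\ge 2$ we also have $(T_i)_\beta=(T_i)_\alpha=(T_i)_\ell$, since $T$ centralises $T_i$. Lemma~\ref{product} now gives $N_\beta=N_\ell$.
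\end{proof}

\begin{lemma}\label{nonregular}
Under Hypothesis~\ref{hyp2}, $N$ is not regular on points.
\end{lemma}

\begin{proof}
Suppose that it is. By Lemma~\ref{equal}, $N$ is also regular on lines, so $s=t$ and
\[
|T|^k=|N|=(s+1)(s^2+1).
\]
If $s$ is odd, then $N$ contains an involution. This fixes no point, so by Lemma~\ref{benson}(i) it interchanges two distinct collinear points. It then fixes the line joining them, contrary to regularity on lines.

If $s$ is even, then $s+1$ and $s^2+1$ are coprime, so both are $k$th powers. Write $(s+1)^2=x^k$ and $s^2+1=y^k$ with integers $x>y>0$. Since $k\ge2$,
\[
2s=x^k-y^k\ge x^{k-1}+y^{k-1}\ge x^{k/2}+y^{k/2}>(s+1)+s,
\]
which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $N$ be a minimal normal subgroup of $G$. By Lemma~\ref{centraliser}, $N$ is nonabelian and $N\le G\le\Aut(N)$, so $G$ is almost simple if $k=1$. Suppose that $k\ge2$. Passing to the dual if necessary, we may assume Hypothesis~\ref{hyp2}. Take $\beta$ and $\ell$ as in Lemma~\ref{equal}, and put $K=N_\beta=N_\ell$.

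The group $K$ is nontrivial by Lemma~\ref{nonregular} and fixes a point, so it is not normal in $G$. Its normaliser in $G$ contains the maximal subgroups $G_\beta$ and $G_\ell$, and so is equal to both of them. Moreover, $\beta$ is the only point fixed by $K$. Indeed, if $K$ fixes $\beta^x$ with $x\in G$, then $K\le N_{\beta^x}=K^x$, so $x$ normalises $K$ and $\beta^x=\beta$. It follows that $\beta$ is on $\ell$, since otherwise $K$ would also fix the unique point of $\ell$ collinear with $\beta$.

By Lemma~\ref{equal}, $\ell$ contains a point $\beta^g\ne\beta$ with $g\in T$. Applying an element of $G_\beta=G_\ell$ that conjugates $T$ to $T_2$, we see that $\ell$ also contains a point $\beta^h\ne\beta$ with $h\in T_2$. By Lemma~\ref{product} we have $gh^{-1}\notin N_\beta$, so $\beta^g\ne\beta^h$.

The point $\beta^{gh}=\beta^{hg}$ lies on $\ell^g$ together with $\beta^g$, and on $\ell^h$ together with $\beta^h$. It is thus collinear with two distinct points of $\ell$, and so is on $\ell$. Now $\ell$ and $\ell^h$ both contain the distinct points $\beta^h$ and $\beta^{gh}$. Hence $h\in N_\ell=N_\beta$, contradicting $\beta^h\ne\beta$.
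\end{proof}

\end{document}
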